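\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{characterization}{Characterization of simple curves}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Ordered axes and the Goldman bracket]{Ordered axes and the Goldman bracket: a short proof of the characterization of simple curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chas and Kabiraj proved that a non-power closed curve on a hyperbolic surface is homotopic to a simple curve exactly when its Goldman bracket with a higher power of itself, or with its reverse, is zero. We give one short proof for both cases, in which an ordering of a free group replaces the comparison of hyperbolic angles. The same proof shows that the terms of these brackets never cancel.
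\end{abstract}
\maketitle

\section{Introduction}

Goldman's Lie bracket \cite{Go} assigns to two directed closed curves on an oriented surface a sum with one signed term for each point where they meet. Terms coming from different points can cancel, so a bracket may vanish although the curves cannot be pulled apart. The bracket of any curve with itself is an example.

Chas and Kabiraj \cite{CKa} showed that self-intersections become visible once one of the two copies is reversed or raised to a power. This note gives a simpler proof of their theorem.

\begin{characterization}
Let $x$ be a non-power free homotopy class of directed closed curves on an oriented hyperbolic surface, closed or not. Each of the following conditions is equivalent to $x$ having a simple representative:
\begin{enumerate}
\item $[x,x^n]=0$ for some integer $n\ge 2$;
\item $[x,\bar x]=0$, where $\bar x=x^{-1}$ is the reverse of $x$.
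\end{enumerate}
\end{characterization}

\begin{remark}
The proof gives more at no extra cost. For distinct non-zero integers $m$ and $n$, the bracket $[x^m,x^n]$ has $2|mn|\,SL(x)$ terms counted with multiplicity, where $SL(x)$ is the self-intersection number (Theorem~\ref{thm:count}). For $m=1$ and $n\ge2$ or $n=-1$, this is the conjecture of Chas recorded in \cite[Section 1.2]{CKa}.
\end{remark}

Here is the idea. A term of $[x^m,x^n]$ is the class of a product $w=a^mb^n$, where $a$ and $b$ are conjugates of $x$ whose axes cross. We show that $w$ determines the pair $(a,b)$ up to conjugation. Suppose that the fundamental group is free. Then it acts freely on a tree, and it has a total order invariant under conjugation. Label each edge with the least conjugate of $x$ whose axis contains it. The larger of $a$ and $b$ is then the largest label on a suitable segment of the axis of $w$, and the number of times it occurs there, counted with sign, gives its exponent. Closed surfaces are covered too, because any equality between two terms takes place in a free subgroup.

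\subsection{History of the problem}

Goldman \cite{Go} proved that a class whose bracket with a simple curve vanishes can be made disjoint from that curve. Chas \cite{Ch10} proved that a bracket with a simple curve has no cancellation at all. Criterion (2) was conjectured in \cite{Ch04}.

For surfaces with boundary, Chas and Krongold \cite{CKr} counted the terms of $[x,x^n]$ for $n\geq3$, and Alonso, Paternain, Peraza and Reisenberger \cite{APPR} proved criterion (2). Chas and Gadgil \cite{CG} counted the terms of brackets of sufficiently high powers, on closed surfaces as well. The full characterization is due to Chas and Kabiraj \cite{CKa}. Wakuda \cite{Wa} refined their method to decide when $[x^m,y]=0$, for $m\ge2$ and any class $y$, and so recovered criterion (1). Our argument does not address a general $y$.

\subsection{Relation between this proof and the earlier ones}

The proofs in \cite{CKa} and \cite{Wa} start from an intersection point of extremal angle and suppose that its term cancels. They lift the two cancelling terms to zigzag curves in the hyperbolic plane, list the possible relative positions of the zigzags, and compare angles in each position. Criterion (2) needs a further case analysis inside a quadrilateral.

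We keep from \cite{CKa} the plan of laying two equal terms along their common axis. The trigonometry, the reflections, the list of positions and the separate treatment of $\bar x$ are all replaced by Lemma~\ref{lem:read}. Apart from basic facts on surfaces and trees, we use two textbook properties of free groups: Magnus' power series embedding, and the description of commutators by exterior products. Both are stated where they are needed.

\section*{Acknowledgements}

The device of ordering the strands of a curve over a graph and looking at the lowest strand over each edge comes from the theory of one-relator groups. It is due to Duncan and Howie \cite{DH}, Helfer and Wise \cite{HW}, and Louder and Wilton \cite{LW}; our labels record what is seen from below in a \emph{stacking} in the sense of \cite{LW}. The order itself is Magnus'. Lemmas~\ref{lem:formula} and~\ref{lem:axis} are standard (compare \cite{CG} and \cite{CM}, respectively). What is added here is the use of the labels to recover the factors of a loop product.

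\section{Goldman Lie algebra}

As in \cite{CKa}, $\Sigma$ is an oriented surface with a complete hyperbolic metric of finite area, in which cusps and geodesic boundary are allowed. The group $G=\pi_1(\Sigma)$ acts freely and properly discontinuously on the hyperbolic plane $\HH$ by orientation-preserving isometries. We identify free homotopy classes with conjugacy classes of $G$, and write $\la g\ra$ for the class of an element or a loop $g$.

For representatives of $x$ and $y$ that meet in transversal double points, the \emph{Goldman bracket} is
\[
[x,y]=\sum_{P\in x\cap y}\epsilon_P\,\la x*_Py\ra ,
\]
with $\epsilon_P$ the intersection sign and $x*_Py$ the loop product at $P$. It is independent of the representatives \cite{Go}. Coefficients are integers; for other rings see Remark~\ref{rem:rings}. For a non-power class $x$, the number $SL(x)$ is half the least number of points in which two such representatives of $x$ meet.

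A non-power class that goes around a cusp or a boundary component is simple, and its powers have disjoint representatives, so all our statements are trivial for it. From now on, $x$ is a non-power class represented by a closed geodesic in the interior of $\Sigma$.

A \emph{crossing} is an ordered pair $(a,b)$ of elements of the conjugacy class $x$ whose axes in $\HH$ meet transversally. Let $\epsilon(a,b)$ be the sign of this intersection. The group $G$ acts on crossings by simultaneous conjugation.

\begin{lemma}\label{lem:formula}
There are $2SL(x)$ orbits of crossings, and there are none if and only if $x$ has a simple representative. For non-zero integers $m$ and $n$,
\begin{equation}\label{eq:bracket}
[x^m,x^n]=mn\sum_{(a,b)}\epsilon(a,b)\,\la a^mb^n\ra ,
\end{equation}
where the sum contains one crossing from each orbit.
\end{lemma}

\begin{proof}
The lifts of the geodesic are the axes of the elements $a$ of the class $x$. Since $x$ is not a power, $a$ generates the stabilizer of its axis. Thus orbits of crossings correspond to ordered pairs of distinct branches of the geodesic through a common point. These correspond in turn to the points where the geodesic meets a nearby parallel copy of itself. No two transversal representatives meet in fewer points, because lifts whose endpoints alternate on the circle at infinity must intersect. Hence there are $2SL(x)$ orbits. If there are none, the geodesic is simple. Conversely, a simple representative can be pushed off itself, which gives $SL(x)=0$.

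Now let $x^m$ run along the geodesic and $x^n$ along the parallel copy. After a small perturbation, the point corresponding to $(a,b)$ becomes $|mn|$ double points. Each has the sign of $mn\,\epsilon(a,b)$ and loop product $\la a^mb^n\ra$.
\end{proof}

\section{Loop products on a tree}\label{sec:tree}

In this section $F$ is the fundamental group of a finite connected graph, acting on the universal covering tree $T$, and $C$ is a non-trivial conjugacy class of $F$. Edges have length one. Each $g\neq1$ in $F$ translates a unique line $T_g\subset T$, its \emph{axis}, by a distance $\ell_g>0$. All elements of $C$ have the same translation length $\ell$. The segment between vertices $P$ and $Q$ is written $[P,Q]$, and the length of a segment $I$ is written $|I|$.

\subsection{The label of an edge}

Fix a total order on $C$ such that
\[
a<b\quad\Longrightarrow\quad gag^{-1}<gbg^{-1}\qquad\text{for all }g\in F .
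\]
Such an order exists. Sending free generators of $F$ to $1+Y_1,\dots,1+Y_r$ embeds $F$ in the units of the ring of integral power series in non-commuting variables $Y_i$ \cite[Chapter 5]{MKS}. List the monomials by increasing degree, and put $a<b$ if the first non-zero coefficient of $b-a$ is positive. Conjugation by $g$ does not change the part of lowest degree of $b-a$, so it preserves the order. Note that the reverse order is invariant too.

An edge lies on the axes of only finitely many $a\in C$, since $a$ is determined by the image of one endpoint of the edge, and this image is at distance $\ell$ from that endpoint. If there is at least one such $a$, we call the least one the \emph{label} of the edge.

\begin{lemma}\label{lem:labels}
There is an integer $\nu\geq1$ such that, for every $a\in C$, any $\ell$ consecutive edges of $T_a$ include exactly $\nu$ with label $a$. If $b<a$, then no edge of $T_a\cap T_b$ has label $a$, and so $T_a\cap T_b$ has fewer than $\ell$ edges.
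\end{lemma}

\begin{proof}
If an edge $e$ has label $a$, then $ge$ has label $gag^{-1}$. So the edges with label $a$ form an $a$-invariant subset of $T_a$, and their number $\nu$ in a period does not depend on $a$. It is positive because some edge has a label. Finally, every edge of $T_b$ has label at most $b$.
\end{proof}

\subsection{The axis of a product}

Let $a$ and $b$ be distinct elements of $C$ whose axes meet, let $m$ and $n$ be non-zero integers, and put
\[
u=a^m,\qquad v=b^n,\qquad w=uv .
\]
If $u$ and $v$ translate in opposite directions along a common edge of their axes, write $T_a\cap T_b=[P,Q]$, with $u$ pointing from $P$ to $Q$. Otherwise let $P=Q$ be any vertex of $T_a\cap T_b$. By Lemma~\ref{lem:labels}, $[P,Q]$ is shorter than $\ell$. Deleting it from $[P,uP]$ and from $[v^{-1}P,P]$ therefore leaves two segments of positive length,
\[
I_a=[Q,uP]\subset T_a\qquad\text{and}\qquad I_b=[v^{-1}P,Q]\subset T_b .
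\]
They do not depend on the order on $C$. See Figure~\ref{fig:axis}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[->] (-0.7,0)--(9.9,0) node[right]{$T_w$};
\draw[very thick,red] (0,0)--(3,0);
\draw[very thick,blue] (3,0)--(6,0);
\draw[very thick,red] (6,0)--(9,0);
\draw[thick] (3,0)--(3,1);
\foreach \p in {0,3,6,9} \fill (\p,0) circle (2pt);
\fill (3,1) circle (2pt);
\node[above] at (3,1) {$P$};
\node[below] at (0,-0.05) {$v^{-1}P$};
\node[below] at (3,-0.05) {$Q$};
\node[below] at (6,-0.05) {$uP$};
\node[below] at (9,-0.05) {$wQ$};
\node[above] at (1.5,0) {$I_b$};
\node[above] at (4.5,0) {$I_a$};
\node[above] at (7.5,0) {$wI_b$};
\node at (1.5,-0.95) {\small labels $<a$};
\node at (4.5,-0.95) {\small labels $\le a$};
\node at (7.5,-0.95) {\small labels $<a$};
\end{tikzpicture}
\caption{The axis of $w=a^mb^n$, and its labels when $b<a$.}
\label{fig:axis}
\end{figure}

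\begin{lemma}\label{lem:axis}
The element $w$ is non-trivial, and its axis is the concatenation
\[
\dots,\ w^{-1}I_a,\ I_b,\ I_a,\ wI_b,\ wI_a,\ \dots
\]
Thus $\ell_w=|I_a|+|I_b|$, and $w$ has the direction of $u$ along $I_a$ and that of $v$ along $I_b$.
\end{lemma}

\begin{proof}
Since $w(v^{-1}P)=uP$, these segments form a path that is shifted by $w$. We must check that it does not backtrack. Up to translation there are two junctions. At the first, $[v^{-1}P,Q]$ is followed by $[Q,uP]$. At the second, after applying $u^{-1}$, the segment $[u^{-1}Q,P]$ is followed by $[P,vQ]$. Backtracking at either would give an edge of $T_a\cap T_b$ outside $[P,Q]$ along which $u$ and $v$ have opposite directions. By the choice of $P$ and $Q$ there is no such edge.
\end{proof}

\begin{lemma}\label{lem:read}
Let $s$ be the larger of $a$ and $b$, and let $k$ be its exponent in $w=a^mb^n$. Let $J$ be a segment of $T_w$ with $I_s\subset J$ and $|J|\le\ell_w$. Then:
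\begin{enumerate}
\item $s$ is the largest label on $J$;
\item exactly $|k|\nu$ edges of $J$ have label $s$;
\item along these edges, $s$ and $w$ have the same direction if $k>0$, and opposite directions if $k<0$.
\end{enumerate}
In particular, $w$ and $J$ determine $s$ and $k$.
\end{lemma}

\begin{proof}
Suppose $s=a$. By Lemma~\ref{lem:axis}, $J\subset I_b\cup I_a\cup wI_b$. These three segments lie on the axes of $b$, $a$ and $ubu^{-1}$, respectively. We have $b<a$, and so $ubu^{-1}<uau^{-1}=a$. Hence the labels on $J$ are at most $a$, and those outside $I_a$ are smaller than $a$. By Lemma~\ref{lem:labels}, $[P,uP]$ has $|m|\nu$ edges with label $a$, and none of them is in $[P,Q]$. So they all lie in $I_a$, where $w$ has the direction of $a^m$.

If $s=b$, the same argument applies to the segments $w^{-1}I_a$, $I_b$, $I_a$, which lie on the axes of $v^{-1}av$, $b$, $a$, with $[v^{-1}P,P]$ in place of $[P,uP]$.
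\end{proof}

\section{Study of two equal terms of the bracket}

Throughout this section, $m$ and $n$ are distinct non-zero integers.

\subsection{Two equal products on a tree}

We keep the notation of Section~\ref{sec:tree}.

\begin{lemma}\label{lem:unique}
Let $a\ne b$ and $c\ne d$ be elements of $C$ such that $T_a$ meets $T_b$ and $T_c$ meets $T_d$. If $a^mb^n=c^md^n$, then the pairs $(a,b)$ and $(c,d)$ are simultaneously conjugate.
\end{lemma}

\begin{proof}
Call the common product $w$. The two factorizations give segments $I_a,I_b$ and $I'_c,I'_d$ of $T_w$, whose four lengths add up to $2\ell_w$. Let $s=\max(a,b)$ and $t=\max(c,d)$. Reversing the order on $C$ if necessary, we may assume that
\[
|I_s|+|I'_t|\le\ell_w .
\]
Conjugating $(c,d)$ by $w$ preserves the hypotheses and the order of $c$ and $d$, and moves $I'_t$ a distance $\ell_w$ along $T_w$. So we may also assume that the midpoints of $I_s$ and $I'_t$ are at most $\ell_w/2$ apart.

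Let $J$ be the smallest segment containing $I_s$ and $I'_t$. Either it is one of the two, or its length is the distance between their midpoints plus $(|I_s|+|I'_t|)/2$. Thus $|J|\le\ell_w$, and Lemma~\ref{lem:read} applies to both factorizations with this same $J$. It shows that $s=t$, and that $s$ and $t$ have the same exponent. As $m\neq n$, this means that $a=c$ or $b=d$. Each of these equalities implies the other, because $a^mb^n=c^md^n$ and roots in a free group are unique.
\end{proof}

\subsection{From the surface to a tree}

We return to the class $x$ on $\Sigma$.

\begin{lemma}\label{lem:distinct}
If $(a,b)$ and $(c,d)$ are crossings with $\la a^mb^n\ra=\la c^md^n\ra$, then they lie in the same orbit.
\end{lemma}

\begin{proof}
Conjugate $(c,d)$ so that $a^mb^n=c^md^n$. Write
\[
b=g_1ag_1^{-1},\qquad c=g_2ag_2^{-1},\qquad d=g_3ag_3^{-1},
\]
and let $F$ be the subgroup of $G$ generated by $a,g_1,g_2,g_3$. Then $a,b,c,d$ belong to one conjugacy class $C$ of $F$.

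We claim that the orientable hyperbolic surface $S=\HH/F$ is not closed. Suppose it is. Since $F$ has four generators, $S$ has genus two, and the images of $a,g_1,g_2,g_3$ are a basis of $V=H_1(S;\Z)$. Pass to the largest quotient of $F$ in which all commutators are central. Its commutator subgroup is $\Lambda^2V/\Z\omega$, where $ghg^{-1}h^{-1}$ corresponds to $g\wedge h$, and $\omega=e_1\wedge e_2+e_3\wedge e_4$ in a standard basis of $V$. (For the free group on the standard generators one gets $\Lambda^2V$, see \cite[Chapter 5]{MKS}, and the surface relator becomes $\omega$.) In this quotient, the equation $a^mb^n=c^md^n$ says that
\[
(ng_1-mg_2-ng_3)\wedge a=j\omega\qquad\text{for some }j\in\Z .
\]
The left side has exterior square zero, while $\omega\wedge\omega\neq0$. So $j=0$, which contradicts the independence of $a,g_1,g_2,g_3$ in $V$. This proves the claim.

Since $S$ is not closed and $F$ is finitely generated, $S$ deformation retracts onto an embedded finite graph. The preimage of this graph in $\HH$ is its universal covering tree $T$. For $g\in C$, the line $T_g\subset\HH$ is translated by $g$, so it has the same endpoints at infinity as the hyperbolic axis of $g$. Because $(a,b)$ is a crossing, the endpoints of $T_a$ and $T_b$ alternate, and these lines meet. Likewise $T_c$ meets $T_d$. Now apply Lemma~\ref{lem:unique}.
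\end{proof}

\subsection{Characterization of simple curves via powers and via the reverse}

\begin{theorem}\label{thm:count}
Let $x$ be a non-power class on $\Sigma$, and let $m$ and $n$ be distinct non-zero integers. Then $[x^m,x^n]$ is a linear combination of exactly $2SL(x)$ distinct classes, each with coefficient $\pm mn$. In particular, $[x^m,x^n]=0$ if and only if $x$ has a simple representative.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:distinct}, the classes in \eqref{eq:bracket} are pairwise distinct. By Lemma~\ref{lem:formula}, there are $2SL(x)$ of them, and there are none exactly when $x$ has a simple representative.
\end{proof}

Taking $m=1$ and $n\ge2$ proves part (1) of the Characterization of simple curves. Taking $m=1$ and $n=-1$ proves part (2).

\begin{remark}\label{rem:rings}
Take coefficients in a ring $\K$ with $1\ne0$. Theorem~\ref{thm:count} shows that criterion (2) remains valid, and that criterion (1) is valid for every $n\geq 2$ that is non-zero in $\K$. This restriction is necessary, since by \eqref{eq:bracket} the bracket $[x,x^n]$ is always divisible by $n$.
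\end{remark}

\end{document}
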